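\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
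\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Irrational nef cones of Hilbert schemes of points]{Irrational nef cones of Hilbert schemes of points on surfaces of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\geq 2$, we construct a smooth complex projective surface $X$ with $\Pic(X)\cong\Z$ such that the nef cone of the Hilbert scheme $X^{[n]}$ has an irrational edge for all $2\leq n\leq N$. We compute these cones exactly. In particular, for every $n\geq 2$ there is a surface with Picard group $\Z$ whose Hilbert scheme of $n$ points is not a Mori dream space. By a different argument, we show that $X^{[2]}$ is not a Mori dream space for an explicit family of simply connected surfaces with Picard group $\Z$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective surface of Picard rank one and irregularity zero, and let $H$ be an ample divisor on $X$. For $n\geq 2$, the Hilbert scheme $X^{[n]}$ has Picard rank two. Its N\'eron-Severi space is spanned by the class $H^{[n]}$ induced by $H$ and the class $B$ of the locus of nonreduced schemes (see \S\ref{ssec-hilb}). One edge of the nef cone is spanned by $H^{[n]}$. The other is spanned by
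$$\mu_n(X)\,H^{[n]}-\tfrac12 B$$
for a real number $\mu_n(X)$, which we call the \emph{nef slope}.

The nef slope is known to be rational for the plane, for K3 surfaces, and for any fixed surface with Picard group $\Z$ once $n$ is large. This leaves two basic questions. Is $\mu_n(X)$ always rational? More ambitiously, is $X^{[n]}$ always a Mori dream space, as $X$ and its symmetric products are? In this paper, we answer both questions in the negative for every $n\geq 2$.

\begin{theorem}\label{thm-main}
There is a real quadratic irrational number $\tau$ with the following property. For every $N\geq 2$, there is a smooth projective surface $X$ with $\Pic(X)=\Z H$ and $H$ effective such that
$$\mu_n(X)=\frac{(n-1)\tau}{2}\qquad\text{for all } 2\leq n\leq N.$$
If we allow $\Pic(X)\cong\Z H\oplus\Z/2\Z$ instead, then $\tau$ can be chosen to generate any prescribed real quadratic field.
\end{theorem}

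No single surface can work for infinitely many $n$. Indeed, Bolognese, Huizenga, Lin, Riedl, Schmidt, Woolf and Zhao \cite{Betal} prove that if $\Pic(X)=\Z H$ with $H$ effective and $n\gg0$, then the second edge of $\Nef(X^{[n]})$ is spanned by the rational class
$$\tfrac12K_X^{[n]}+\left(\tfrac12+\tfrac{n}{H^2}\right)H^{[n]}-\tfrac12B.$$

Here is the plan of the proof. We place $X$ in the total space of a vector bundle $E$ over another surface $S$. If $E$ is sufficiently positive, the nef slope is bounded above in terms of the nef threshold of $E^*$. The bound is attained when $X$ has enough $n$-secant lines in the most positive direction of $E$. We arrange that $E$ splits, on an \'etale Galois cover of $S$, as the sum of the conjugates of a line bundle $L$ coming from a K3 surface. The class of $L$ does not descend to $X$, so it does not contribute to $\Pic(X)$. Nevertheless, its irrational nef threshold determines $\mu_n(X)$.

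\subsection*{Applications to Mori dream spaces}
The nef cone of a Mori dream space is rational polyhedral \cite{HuKeel}. Moreover, an irrational class on a variety of Picard rank two cannot have degree zero on a curve. Theorem \ref{thm-main} therefore has the following consequence.

\begin{corollary}\label{cor-main}
For every $n\geq2$, there is a smooth projective surface $X$ with $\Pic(X)\cong\Z$ such that $X^{[n]}$ is not a Mori dream space. One edge of $\Nef(X^{[n]})$ has positive degree on every curve.
\end{corollary}

Thus, for small $n$, the nef cone cannot always be found by exhibiting a nef divisor together with a curve orthogonal to it.

The proof of Theorem \ref{thm-main} relies on an \'etale cover. Our second result shows that the Mori dream property also fails for simply connected surfaces.

\begin{theorem}\label{thm-sc}
Let $e\geq4$, and let $X\subset\PP(1,1,1,e,e)$ be a very general complete intersection of two hypersurfaces of degree $2e$. Then $X$ is smooth and simply connected with $\Pic(X)\cong\Z$, and $X^{[2]}$ is not a Mori dream space.
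\end{theorem}

Our results do not decide whether $X^{[n]}$ is a Mori dream space when $X$ is fixed and $n\gg0$. We also do not know whether an irrational nef slope occurs for a simply connected surface.

The Hilbert schemes of $\PP^2$ and of del Pezzo surfaces are Mori dream spaces \cite{ABCH}, \cite{BertramCoskun}. For K3 surfaces, the nef and movable cones were determined by Bayer and Macr\`i \cite{BayerMacri}. The closest earlier result to Corollary \ref{cor-main} that we know is due to Oguiso \cite{Oguiso}. He finds K3 surfaces of higher Picard rank which are Mori dream spaces but whose Hilbert squares are not, using automorphisms of infinite order. This mechanism is unavailable in Picard rank one, where every automorphism of $X^{[n]}$ acts with finite order on the N\'eron-Severi space. The use of round nef cones of surfaces as a source of irrational invariants goes back to Cutkosky \cite{Cutkosky86}, \cite{Cutkosky00}, and our construction of $S$ is a variant of the Godeaux-Serre construction \cite{Serre}. The proof of Theorem \ref{thm-sc} combines Zariski's idea of a nontorsion line bundle on a negative curve \cite{Zariski} with the negative curves on symmetric squares studied by Kouvidakis \cite{Kouvidakis}. For related failures of semiampleness on symmetric squares of curves, see \cite{ALP}.

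\subsection*{Organization of the paper}
In \S\ref{sec-prelim}, we fix notation and state the results we quote. In \S\ref{sec-bound}, we bound the nef slope of a surface contained in a vector bundle. In \S\ref{sec-construction}, we construct surfaces of Picard rank one for which the bound is attained. In \S\ref{sec-examples}, we apply the construction to two kinds of K3 surfaces and prove Theorem \ref{thm-main}. In \S\ref{sec-sc}, we prove Theorem \ref{thm-sc}.

\section{Preliminaries}\label{sec-prelim}

We work over $\C$. We write line bundles additively when convenient, and we use the same letter for a line bundle and its pullbacks.

\subsection{Hilbert schemes of points}\label{ssec-hilb}
Let $X$ be a smooth projective surface and let $n\geq2$. Then $X^{[n]}$ is smooth and irreducible of dimension $2n$ \cite{Fogarty1}. A line bundle $L$ on $X$ induces a line bundle on the symmetric product, and we denote its pullback to $X^{[n]}$ by $L^{[n]}$. If $q(X)=0$, then by \cite{Fogarty2}
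$$\Pic(X^{[n]})=\Pic(X)\oplus\Z\cdot\tfrac12B.$$

Let $\psi:T\to X^{[n]}$ correspond to a family $\cZ\subset X\times T$ with projection $p:\cZ\to T$. Then
\begin{equation}\label{eq-pullback}
\psi^*(-\tfrac12B)=c_1(p_*\OO_\cZ),\qquad \psi^*(L^{[n]}-\tfrac12B)=c_1(p_*(L|_\cZ)).
\end{equation}
In particular, if $T$ is a smooth projective curve, then $\deg\psi^*L^{[n]}=L\cdot[\cZ]$.

If $H$ is ample, then $H^{[n]}$ is nef but not ample, and $sH^{[n]}-\frac12B$ is ample for $s\gg0$. We set
$$\mu_n(X)=\min\{s\in\R : sH^{[n]}-\tfrac12B\text{ is nef}\}.$$

\subsection{Vector bundles}
We write $\Tot(E)=\Spec\Sym E^*$ for the total space of a vector bundle $E$. For a bundle $F$ on a smooth projective curve, $\mu_{\min}(F)$ is the smallest slope of a nonzero quotient bundle. In characteristic zero, $\mu_{\min}(\Sym^jF)=j\mu_{\min}(F)$, and pullback by a finite map multiplies $\mu_{\min}$ by the degree of the map \cite[\S6.4]{Lazarsfeld}.

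\begin{definition}
Let $E$ be a vector bundle on a polarized surface $(S,H)$, and let $\tau\in\R$. We say that $E^*\langle\tau H\rangle$ is \emph{nef} if
$$\mu_{\min}(\sigma^*E^*)\geq-\tau\deg\sigma^*H$$
for every morphism $\sigma:T\to S$ from a smooth projective curve.
\end{definition}

\subsection{Lefschetz theorems}
We compute Picard groups with the following theorems of Ravindra and Srinivas. The morphism $f$ is not required to be an embedding.

\begin{theorem}[\cite{RS06}, \cite{RS09}]\label{thm-RS}
Let $P$ be a normal projective variety, and let $f:P\to\PP^M$ be a morphism with $f^*\OO(1)$ ample. Let $P'\subset P$ be the preimage of a hyperplane.
\begin{enumerate}
\item If $\dim P\geq4$ and the hyperplane is general, then $\Cl(P)\to\Cl(P')$ is an isomorphism.
\item If $\dim P=3$, the sheaf $(f_*K_P)(1)$ is globally generated, and the hyperplane is very general, then $\Cl(P)\to\Cl(P')$ is an isomorphism.
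\end{enumerate}
\end{theorem}

\subsection{Mori dream spaces}\label{ssec-MDS}
We use two properties of a Mori dream space $M$, both of which are part of the definition in \cite{HuKeel}. First, $\Nef(M)$ is spanned by finitely many semiample line bundles. Second, suppose $|D|$ is a nonempty linear system with no fixed divisor. Then there is a normal $\Q$-factorial projective variety $M'$, isomorphic to $M$ in codimension one, on which $D$ is semiample.

\section{Bounding the nef slope}\label{sec-bound}

The goal of this section is the following upper bound.

\begin{theorem}\label{thm-bound}
Let $S$ be a smooth projective surface, and let $H$ be a line bundle such that $mH$ is very ample for some $m>0$. Let $E$ be a vector bundle on $S$ such that $E^*\langle\tau H\rangle$ is nef for some real number $\tau\geq2m$. If $X\subset\Tot(E)$ is a smooth projective surface, then for every $n\geq2$ the class
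$$\frac{(n-1)\tau}{2}H^{[n]}-\frac12B$$
is nef on $X^{[n]}$.
\end{theorem}

We keep these hypotheses throughout the section. By \eqref{eq-pullback}, we need a lower bound for $\deg p_*\OO_\cZ$, where $\cZ$ is a family of subschemes over a smooth projective curve $T$. We first treat families in which each member lies over a single point of $S$.

\begin{lemma}\label{lem-cluster}
Let $\cZ\subset X\times T$ be finite and flat of degree $n$ over $T$. Suppose the image of $\cZ$ in $S\times T$ is supported on the graph of a morphism $\sigma:T\to S$, and let $h=\deg\sigma^*H$. Then
$$\deg p_*\OO_\cZ\geq-\binom n2\tau h.$$
\end{lemma}

\begin{proof}
Let $I\subset\OO_{S\times T}$ be the ideal of the graph, so that $I/I^2\cong\sigma^*\Omega_S$. The ideal $I\OO_\cZ$ is nilpotent. Hence
$$\cA=\bigoplus_{j\geq0}p_*\bigl(I^j\OO_\cZ/I^{j+1}\OO_\cZ\bigr)$$
is a coherent $\OO_T$-algebra with the same rank and degree as $p_*\OO_\cZ$. The summand with $j=0$ is the structure sheaf of a closed subscheme of $\Tot(\sigma^*E)$. The algebra $\cA$ is generated over this summand by the image of $I/I^2$. We obtain a surjection of algebras
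$$\Sym F\to\cA,\qquad F=\sigma^*E^*\oplus\sigma^*\Omega_S.$$
Since $mH$ is very ample, $\Omega_S(2mH)$ is globally generated. As $\tau\geq2m$ and $h\geq0$, it follows that $\mu_{\min}(F)\geq-\tau h$.

Let $\cA_j$ be the image of $\bigoplus_{i\leq j}\Sym^iF$. Put $Q_j=\cA_j/\cA_{j-1}$, and let $a_j$ be its rank. Only finitely many $Q_j$ are nonzero. The sheaf $Q_j$ is a quotient of $\Sym^jF$, and torsion contributes nonnegatively to the degree. Therefore
$$\deg Q_j\geq-ja_j\tau h.$$
Furthermore, $Q_{j+1}$ is a quotient of $F\otimes Q_j$, so $a_j=0$ implies $a_{j+1}=0$. Since $\sum_ja_j=n$, we get $\sum_{j\geq l}a_j\leq\max\{n-l,0\}$ for every $l\geq1$. Summing over $l$ gives $\sum_jja_j\leq\binom n2$, and the lemma follows.
\end{proof}

A general family is a union of such families, and we must account for their intersections.

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Let $\cZ\subset X\times T$ be finite and flat of degree $n$ over a smooth projective curve $T$. We must show that
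\begin{equation}\label{eq-goal}
\deg p_*\OO_\cZ\geq-\frac{(n-1)\tau}{2}\,H\cdot[\cZ].
\end{equation}
A finite base change multiplies both sides by its degree. We may thus assume that the image of $\cZ$ in $S\times T$ is supported on the graphs of distinct morphisms $\sigma_1,\dots,\sigma_r:T\to S$. The generic fiber of $\cZ$ is then a disjoint union of $r$ pieces. Let $\cZ_i$ be the scheme-theoretic closure of the $i$th piece. It is flat over $T$, say of degree $n_i$. With $h_i=\deg\sigma_i^*H$, we have $H\cdot[\cZ]=\sum_in_ih_i$.

Let $i\neq j$. Since $mH$ separates points, there are $x_0,x_1\in H^0(S,mH)$ such that the section
$$u_{ij}=x_0\boxtimes\sigma_j^*x_1-x_1\boxtimes\sigma_j^*x_0$$
of $M_j=\OO_S(mH)\boxtimes\sigma_j^*\OO_S(mH)$ is not identically zero on the graph of $\sigma_i$. It vanishes on the graph of $\sigma_j$, so it is nilpotent on $\cZ_j$. Thus $u_{ij}^{n_j}$ vanishes on the generic fiber of $\cZ_j$, and by flatness it vanishes on $\cZ_j$. Put
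$$u_i=\prod_{j<i}u_{ij}^{n_j}.$$
This section vanishes on $\cZ_1,\dots,\cZ_{i-1}$ and is a nonzerodivisor on $\cZ_i$. Its zero scheme on $\cZ_i$ has length
$$\ell_i=\sum_{j<i}n_j\,M_j\cdot[\cZ_i]=m\sum_{j<i}n_in_j(h_i+h_j).$$

Let $\cJ_i\subset\OO_\cZ$ be the intersection of the ideals of $\cZ_1,\dots,\cZ_i$, with $\cJ_0=\OO_\cZ$. By flatness, $\cJ_r=0$. The quotient $\cJ_{i-1}/\cJ_i$ is an ideal of $\OO_{\cZ_i}$ containing the ideal defined by $u_i$, so its colength is at most $\ell_i$. Note that $\sum_i\ell_i=m\sum_in_i(n-n_i)h_i$. By Lemma \ref{lem-cluster},
\begin{align*}
\deg p_*\OO_\cZ&\geq\sum_i\bigl(\deg p_*\OO_{\cZ_i}-\ell_i\bigr)\\
&\geq-\sum_in_ih_i\left(\frac{(n_i-1)\tau}{2}+(n-n_i)m\right).
\end{align*}
Since $m\leq\tau/2$, each expression in parentheses on the last line is at most $(n-1)\tau/2$. This proves \eqref{eq-goal}.
\end{proof}

\section{Surfaces attaining the bound}\label{sec-construction}

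In this section, we construct surfaces of Picard rank one for which Theorem \ref{thm-bound} is sharp. The construction depends on the following data.

\begin{definition}\label{def-admissible}
Let $A\to\PP^2$ be a double cover branched along a smooth sextic, and let $H$ be the pullback of $\OO_{\PP^2}(1)$. Let $G\neq1$ be a finite group acting on the K3 surface $A$, and let $L\in\Pic(A)$. Set
$$\tau(L)=\min\{t\in\R: tH-L\text{ is nef on }A\}.$$
The triple $(A,G,L)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] The line bundle $H$ has a $G$-linearization, and $\Pic(A)^G=\Z H$.
\item[(A2)] The line bundle $L-H$ is very ample.
\item[(A3)] We have $\tau(L)\geq12|G|$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-construction}
Let $(A,G,L)$ be admissible and let $N\geq2$. There is a smooth projective surface $X$ with an ample effective divisor $H$ such that
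$$\Pic(X)\cong\Z H\oplus\Hom(G,\C^*)$$
and $\mu_n(X)=(n-1)\tau(L)/2$ for all $2\leq n\leq N$.
\end{theorem}

Since $\Pic(X)$ is finitely generated, $X$ has irregularity zero. The proof occupies the rest of the section. We fix a linearization of $H$ and write $\tau=\tau(L)$.

\subsection{The ambient varieties}
Consider the vector bundles
$$V=\bigoplus_{g\in G}g^*L,\qquad V'=\bigoplus_{g\in G}g^*L^{\otimes N}$$
on $A$. They have natural $G$-linearizations which permute the summands. Raising each coordinate to the $N$th power gives a finite surjective equivariant morphism $\Tot(V)\to\Tot(V')$.

Let $W=H^0(A,V'\otimes H^{-1})$. By (A2), the line bundle $NL-H$ is very ample. Hence the evaluation map $H\otimes W\to V'$ is surjective, and $W$ is a sum of at least three copies of the regular representation of $G$. Define
$$U=\Tot(H\otimes W),\qquad Y=U\times_{\Tot(V')}\Tot(V).$$
The morphism $Y\to U$ is finite, surjective and equivariant. The morphism $Y\to\Tot(V)$ is a torsor under a vector bundle. Therefore $Y$ is smooth and irreducible, and pullback gives an isomorphism
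\begin{equation}\label{eq-picY}
\Pic(A)\cong\Pic(Y).
\end{equation}

Next we compactify. Let $R=\bigoplus_{j\geq0}H^0(A,jH)$, and let
$$\overline U=\Proj(R\otimes\Sym W^*),$$
with $W^*$ in degree one. This is a normal projective $G$-variety of dimension $\dim W+2$. It contains $U$ as the complement of the vanishing locus of $R_{>0}$. That locus is a projective space of dimension $\dim W-1$, so it has codimension three. Let $\overline Y$ be the normalization of $\overline U$ in the function field of $Y$. It is a normal projective $G$-variety which is finite over $\overline U$, and $Y$ is the preimage of $U$.

Let $g\neq1$. The fixed locus of $g$ meets a fiber of $U\to A$ either in the empty set or in an eigenspace for the action of $g$ on $W$. Such an eigenspace has codimension at least $\frac12\dim W\geq3$. Let $U^\circ\subset U$ be the open set where $G$ acts freely, and let $Y^\circ\subset Y$ be its preimage. We conclude that $\overline U\setminus U^\circ$ and $\overline Y\setminus Y^\circ$ have codimension at least three.

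\begin{lemma}\label{lem-class}
We have $\Cl(\overline Y/G)\cong\Z H\oplus\Hom(G,\C^*)$.
\end{lemma}

\begin{proof}
The class group equals $\Pic(Y^\circ/G)$, which is the group of $G$-linearized line bundles on $Y^\circ$. Every invertible function on $Y^\circ$ extends to $\overline Y$ and is constant. Forgetting the linearization thus gives an exact sequence
$$0\to\Hom(G,\C^*)\to\Pic(Y^\circ/G)\to\Pic(Y^\circ)^G.$$
By \eqref{eq-picY} and (A1), the last group is $\Z H$. The linearization of $H$ shows that the last map is surjective and splits the sequence.
\end{proof}

\subsection{The surface}
Let $\phi:\overline Y/G\to\overline U/G$ be the induced finite morphism. Embed $\overline U/G$ in projective space and cut by general hyperplanes until a threefold $Q$ remains. Its preimage $P=\phi^{-1}(Q)$ is a normal threefold. Repeated use of Theorem \ref{thm-RS}(1) gives $\Cl(P)\cong\Cl(\overline Y/G)$.

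Now replace the embedding of $Q$ by a large multiple, so that $(\phi_*K_P)(1)$ is globally generated. Let $S\subset Q$ be a very general hyperplane section, and put $X=\phi^{-1}(S)$. By the codimension estimates above, $S\subset U^\circ/G$ and $X\subset Y^\circ/G$. Bertini's theorem shows that $S$ and $X$ are smooth irreducible projective surfaces. By Theorem \ref{thm-RS}(2) and Lemma \ref{lem-class},
$$\Pic(X)\cong\Z H\oplus\Hom(G,\C^*).$$
A nonzero invariant element of $W^*$ defines a nonzero section of $H$ on $U^\circ/G$. Since $S$ is general, $H$ is effective on $S$ and on $X$.

Let $\widetilde S\subset U^\circ$ and $\widetilde X\subset Y^\circ$ be the preimages of $S$ and $X$. Then $\widetilde S\to S$ is an \'etale $G$-cover, and $\widetilde X=X\times_S\widetilde S$. The morphism $\widetilde S\to A$ is proper and affine, so it is finite and surjective. The same holds for $\widetilde X\to A$. In particular, $H$ is ample on all of these surfaces.

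The pullback of $V$ to $\widetilde S$ descends to a vector bundle $E$ on $S$. By the definition of $Y$, the surface $\widetilde X$ is a closed invariant subscheme of $\Tot(V|_{\widetilde S})$. Thus
$$X\subset\Tot(E).$$

\begin{lemma}\label{lem-hyp}
The line bundle $6|G|H$ is very ample on $S$, and $E^*\langle\tau H\rangle$ is nef.
\end{lemma}

\begin{proof}
On the double plane $A$, the line bundle $3H$ is very ample and $2H$ is globally generated. Hence the sections
$$H^0(A,3H)\oplus\bigl(H^0(A,2H)\otimes W^*\bigr)$$
of $3H$ embed $U$ in projective space, and $3H$ is very ample on $\widetilde S$. A subscheme $Z\subset S$ of length two has preimage $\widetilde Z\subset\widetilde S$ of length $2|G|$. The restriction map
$$H^0(\widetilde S,6|G|H)\to H^0(\widetilde Z,6|G|H)$$
is therefore surjective. Taking $G$-invariants shows that sections of $6|G|H$ on $S$ separate $Z$. This proves the first statement.

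A morphism $T\to S$ from a smooth projective curve lifts to $\widetilde S$ after a finite base change. The pullback of $E^*$ is then the sum of the line bundles $g^*L^{-1}$. Each class $\tau H-g^*L=g^*(\tau H-L)$ is nef on $A$, which gives the second statement.
\end{proof}

By (A3), Theorem \ref{thm-bound} applies with $m=6|G|$. We obtain
\begin{equation}\label{eq-upper}
\mu_n(X)\leq\frac{(n-1)\tau}{2}\qquad\text{for all }n\geq2.
\end{equation}

\subsection{The extremal family}
When $\tau$ is irrational, no curve can show that \eqref{eq-upper} is sharp. We use a surface instead.

\begin{lemma}\label{lem-family}
For $2\leq n\leq N$, there is a morphism $\psi:\widetilde X\to X^{[n]}$ with
$$\psi^*H^{[n]}=nH,\qquad\psi^*(\tfrac12B)=\binom n2L.$$
\end{lemma}

\begin{proof}
Consider the closed subscheme
$$\Tot(V|_{\widetilde X})=\Tot(E)\times_S\widetilde X\subset\Tot(E)\times\widetilde X.$$
Let $(t_g)_{g\in G}$ be its fiber coordinates, so that $t_g$ is the tautological section of $g^*L$. Let $y_g\in H^0(\widetilde X,g^*L)$ be the coordinates of the morphism $\widetilde X\to\Tot(V)$. By the definition of $Y$, the subscheme $X\times_S\widetilde X$ is cut out in $\Tot(V|_{\widetilde X})$ by the equations
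$$t_g^N=y_g^N\qquad(g\in G).$$
Let $\zeta$ be a primitive $N$th root of unity, and let $\cZ$ be defined by
$$\prod_{j=1}^n(t_1-\zeta^jy_1)=0,\qquad t_g=y_g\quad(g\neq1).$$
The first polynomial divides $t_1^N-y_1^N$, so $\cZ$ is a closed subscheme of $X\times\widetilde X$. It is also monic in $t_1$, so $p:\cZ\to\widetilde X$ is finite and flat with
$$p_*\OO_\cZ\cong\OO\oplus L^{-1}\oplus\cdots\oplus L^{-(n-1)}.$$
Finally, $\cZ\subset X\times_S\widetilde X$, so the pullback of $H$ from $X$ to $\cZ$ equals $p^*H$. The formulas now follow from \eqref{eq-pullback}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-construction}]
It remains to prove the reverse of \eqref{eq-upper} for $n\leq N$. Suppose $sH^{[n]}-\frac12B$ is nef. By Lemma \ref{lem-family}, the class $nsH-\binom n2L$ is nef on $\widetilde X$. Since $\widetilde X\to A$ is finite and surjective, it is nef on $A$. Hence $2s/(n-1)\geq\tau$.
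\end{proof}

\section{Examples with irrational slope}\label{sec-examples}

To prove Theorem \ref{thm-main}, we need admissible triples with $\tau(L)$ irrational. We refer to \cite{Huybrechts} for standard facts on K3 surfaces. Recall that the covering involution $\iota$ of a double plane satisfies
\begin{equation}\label{eq-involution}
\iota^*D=(D\cdot H)H-D\qquad\text{for }D\in\Pic(A).
\end{equation}

\subsection{Klein's simple group}
Let $G\subset \mathrm{SL}_3(\C)$ be the simple group of order $168$ which preserves the Klein quartic $x^3y+y^3z+z^3x$. It also preserves the Hessian, which up to a scalar is the smooth sextic
$$F=xy^5+yz^5+zx^5-5x^2y^2z^2.$$
Let $A$ be the K3 surface $w^2=F$. Then $G$ acts on $A$, fixing $w$, and $H$ is $G$-linearized. The next lemma is well known; compare \cite{Mukai}.

\begin{lemma}\label{lem-klein}
We have $\Pic(A)^G=\Z H$, and $\Aut(A)$ is infinite.
\end{lemma}

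\begin{proof}
Since $G$ is perfect, it fixes the holomorphic $2$-form. A symplectic automorphism of order $2$, $3$, $4$ or $7$ has $8$, $6$, $4$ or $3$ fixed points, respectively \cite{Nikulin}. The group $G$ has $21$, $56$, $42$ and $48$ elements of these orders. By the Lefschetz fixed point formula,
$$\dim H^*(A,\Q)^G=\frac{24+21\cdot8+56\cdot6+42\cdot4+48\cdot3}{168}=5.$$
Thus $H^2(A,\C)^G$ is spanned by $H$, the $2$-form and its conjugate. Since $H^2=2$, the class $H$ is primitive, and $\Pic(A)^G=\Z H$.

The orthogonal complement of $H^2(A,\Z)^G$ has rank $19$ and consists of classes of type $(1,1)$. Hence $A$ has Picard rank $20$. By \cite{ShiodaInose}, every K3 surface of Picard rank $20$ has an infinite automorphism group.
\end{proof}

The stabilizer of $H$ in $\Aut(A)$ is finite, so the orbit of $H$ contains a class $H'\neq H$. By the Hodge index theorem, $a=H\cdot H'\geq3$. In particular, $a^2-4$ is not a square, and
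$$\lambda=\frac{a+\sqrt{a^2-4}}2$$
is irrational.

\begin{lemma}\label{lem-lambda}
We have $\tau(H')=\lambda$.
\end{lemma}

\begin{proof}
Put $H_0=H'$, $H_1=H$ and $H_{j+1}=aH_j-H_{j-1}$. Suppose that $H_{j-1}$ and $H_j$ lie in the orbit of $H$ and that $H_{j-1}\cdot H_j=a$. By \eqref{eq-involution}, the covering involution associated to $H_j$ takes $H_{j-1}$ to $H_{j+1}$. Thus $H_{j+1}$ lies in the orbit of $H$, and $H_j\cdot H_{j+1}=a$. By induction, every $H_j$ is ample. Solving the recursion gives
$$(\lambda-\lambda^{-1})H_j=\lambda^{j-1}(\lambda H-H')-\lambda^{-j}(H-\lambda H').$$
Letting $j\to\infty$, we see that $\lambda H-H'$ is nef. Its square is $2(\lambda^2-a\lambda+1)=0$, so it is not ample.
\end{proof}

For $\ell\gg0$, the triple $(A,G,\ell H')$ is admissible, and $\tau(\ell H')=\ell\lambda$. Since $\Hom(G,\C^*)$ is trivial, Theorem \ref{thm-construction} gives the first statement of Theorem \ref{thm-main}, with $\tau=\ell\lambda$.

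\subsection{Prescribed quadratic fields}
Let $d>1$ be squarefree. By \cite{Morrison}, there is a projective K3 surface $A$ with
$$\Pic(A)=\Z H\oplus\Z D,\qquad H^2=2,\quad H\cdot D=0,\quad D^2=-8d.$$
The equation $x^2-4dy^2=-1$ has no solution modulo $4$, so there are no classes of square $-2$. After possibly changing the sign of $H$, the nef cone is therefore
$$\{xH+yD: x\geq2\sqrt d\,|y|\}.$$
Since there are no nonzero classes of square zero, $|H|$ is basepoint free. As $H$ is ample, it realizes $A$ as a double plane branched along a smooth sextic.

Let $G\cong\Z/2\Z$ be generated by the covering involution. Condition (A1) holds by \eqref{eq-involution}. For an integer $c\gg0$, the triple $(A,G,cH+D)$ is admissible, and
$$\tau(cH+D)=c+2\sqrt d.$$
Theorem \ref{thm-construction} now gives the second statement of Theorem \ref{thm-main}. \qed

\section{A simply connected example}\label{sec-sc}

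In this section, we prove Theorem \ref{thm-sc}. Fix $e\geq4$, and let $\PP=\PP(1,1,1,e,e)$ have coordinates $x_0,x_1,x_2,y,z$. A general pencil of binary quadratic forms is spanned by two squares. After changing coordinates and completing squares, the equations of $X$ become
\begin{equation}\label{eq-X}
y^2=az+c,\qquad z^2=by+d.
\end{equation}
Here $a,b$ are very general forms of degree $e$ in the $x_i$, and $c,d$ are very general forms of degree $2e$.

The surface $X$ misses the line $x_0=x_1=x_2=0$, whose complement in $\PP$ is $\Tot(\OO_{\PP^2}(e)^{\oplus2})$. Thus $X$ is smooth by Bertini's theorem, and it is simply connected by the Lefschetz theorem for general linear sections of a smooth quasiprojective variety \cite[Part II, \S1.2]{GM}. A general hypersurface $P\subset\PP$ of degree $2e$ has $K_P(2e)=\OO_P(2e-3)$. This sheaf is globally generated, because every monomial of degree at least $e$ is divisible by a monomial of degree $e$. Theorem \ref{thm-RS} therefore gives $\Pic(X)=\Z H$, where $H=\OO_X(1)$.

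The projection $f:X\to\PP^2$ is finite of degree four. Its fibers are intersections of two conics in the $(y,z)$-plane.

\subsection{A negative curve}
Let $D=H^{[2]}-\frac12B$. The space $\bigwedge^2H^0(\OO_{\PP^2}(1))$ gives three sections of $D$. They define the rational map $X^{[2]}\dashrightarrow\PP^{2*}$ which sends $Z$ to the line spanned by $f(Z)$. Their common zero set is the locus $\Sigma$ of schemes contained in a fiber of $f$. The map $\Sigma\to\PP^2$ is generically finite with fibers of dimension at most one, so $\dim\Sigma=2$. In particular, $|D|$ has no fixed divisor.

Let $\ell$ be a very general line and put $C=f^{-1}(\ell)$. Since $K_X=(2e-3)H$, the curve $C$ is smooth and connected of genus $g=4e-3$. The closure of the fiber over $\ell$ is the symmetric square $C^{(2)}\subset X^{[2]}$. The sections above restrict to multiples of a single section on $C^{(2)}$, whose zero set is the curve
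$$\Gamma=\Sigma\cap C^{(2)}.$$
We give $\Gamma$ its reduced structure. It is finite over $\ell$.

Let $x$ be the class of the divisor of pairs containing a fixed point, and let $2\delta$ be the class of the diagonal. Then $x^2=x\cdot\delta=1$ and $\delta^2=1-g$. Hence
\begin{equation}\label{eq-negative}
(D|_{C^{(2)}})^2=(4x-\delta)^2=9-g<0.
\end{equation}

\begin{lemma}\label{lem-independent}
The curve $\Gamma$ is irreducible, and the restriction map $\Pic(X^{[2]})\to\Pic(\Gamma)$ is injective.
\end{lemma}

\begin{proof}
The singular members of the pencils of conics
$$u(y^2-az-c)+v(z^2-by-d)=0$$
are parameterized by the curve $R\subset\ell\times\PP^1$ with equation
\begin{equation}\label{eq-resolvent}
a^2u^3+4cu^2v+4duv^2+b^2v^3=0.
\end{equation}
The restrictions of $a,b,c,d$ to $\ell$ are very general binary forms. Let $H$ and $\eta$ be the pullbacks to $R$ of $\OO(1)$ from the two factors.

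\emph{Step 1: $R$ is smooth, and $H$ and $\eta$ are linearly independent in $\Pic(R)$.} In a family of smooth connected curves, each integral relation between $H$ and $\eta$ holds on a closed set. It thus suffices to exhibit one curve of the form \eqref{eq-resolvent} with both properties.

Let $R_0$ be a curve of genus two. Choose a basepoint free line bundle $H_0$ of degree three such that $2H_0-3K_{R_0}$ is not torsion. Then $H_0$ and $K_{R_0}$ are independent. The two pencils have coprime degrees, so they map $R_0$ birationally onto a curve of arithmetic genus two in $\PP^1\times\PP^1$. This map is therefore an embedding. Choose the coordinates $(u:v)$ so that $(1:0)$ and $(0:1)$ are branch points of the canonical map. The coefficients of $u^3$ and $v^3$ in the equation of $R_0$ are then squares of linear forms.

Now pull back by a general map of degree $e$ on the first factor. We get a smooth curve of the form \eqref{eq-resolvent}, which is connected because it is ample. Independence is preserved under finite pullback, as one sees by taking norms.

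\emph{Step 2: $\Gamma$ is irreducible.} The monodromy group of $C\to\ell$ is transitive on the four points of a general fiber. The fiber of $R\to\ell$ is the set of partitions of these points into two pairs. Since $R$ is irreducible, the monodromy group is transitive on this set as well. Its order is therefore divisible by $12$, and it contains the alternating group. In particular, it is transitive on pairs.

\emph{Step 3: the restriction map is injective.} A scheme $Z\in\Gamma$ spans a line in the $(y,z)$-plane. The direction $(y_0:z_0)$ of this line defines a morphism $\Gamma\to\PP^1$. Let $\xi$ be the pullback of $\OO(1)$. For the universal family over $\Gamma$, the line bundle $p_*\OO_\cZ/\OO_\Gamma$ is the corresponding quotient of $\OO_\Gamma(-eH)^{\oplus2}$. By \eqref{eq-pullback},
$$H^{[2]}|_\Gamma=2H,\qquad-\tfrac12B|_\Gamma=\xi-eH.$$
Exactly one conic of the pencil contains the line spanned by $Z$, and this conic is singular. Evaluating at the point at infinity of the line shows that its parameter is $(u:v)=(z_0^2:-y_0^2)$. We obtain a finite morphism $\Gamma\to R$ over $\ell$ under which $\eta$ pulls back to $2\xi$. By Step 1 and the norm argument, $H$ and $\xi$ are independent on the normalization of $\Gamma$. The claim follows.
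\end{proof}

\subsection{Proof of Theorem \ref{thm-sc}}
Suppose that $M=X^{[2]}$ is a Mori dream space. By \S\ref{ssec-MDS}, there is a normal projective variety $M'$, isomorphic to $M$ in codimension one, on which $D$ is semiample. Let $\pi:M'\to Q$ be the morphism with connected fibers defined by a multiple of $D$. Choose a common open subset $M^\circ$ of $M\setminus\Sigma$ and $M'$ whose complements in $M$ and $M'$ have dimension at most two.

The class $D|_{C^{(2)}}$ is a positive multiple of the irreducible curve $\Gamma$. By \eqref{eq-negative}, we have $h^0(C^{(2)},jD)=1$ for all $j>0$. Hence $\pi$ is constant on $C^{(2)}\cap M^\circ$. Since these surfaces pass through the very general point of $M$, we get $\dim Q\leq2$. On the other hand, sections of $D$ define a dominant map to $\PP^{2*}$. Therefore $\dim Q=2$, and $C^{(2)}\cap M^\circ$ is dense in a general fiber $F$ of $\pi$.

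By dimension, both $F\setminus M^\circ$ and $C^{(2)}\setminus(\Gamma\cup M^\circ)$ are finite. A general very ample divisor on $M'$ thus meets $F$ in a projective curve $\Gamma'$ contained in $M^\circ$. We may view $\Gamma'$ as a divisor on $C^{(2)}$ which is disjoint from $\Gamma$.

Let $D'\in\Pic(M)$ be the transform of the very ample class. The line bundles $\OO(\Gamma')$ and $D'|_{C^{(2)}}$ are isomorphic outside $\Gamma$ and a finite set, so they differ by a multiple of $\Gamma$. It follows that there are integers $i>0$ and $j$ such that
$$(iD'+jD)|_{C^{(2)}}\cong\OO(i\Gamma').$$
This line bundle is trivial on $\Gamma$. By Lemma \ref{lem-independent}, we conclude that $iD'+jD=0$ in $\Pic(M)$. This is a contradiction, since $D'$ is big and no multiple of $D$ is big. \qed

\end{document}
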